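# Round Wulff shapes for periodic multiphase ferromagnets on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homogenized surface tensions of periodic ferromagnetic lattice systems with finitely many phases. For two phases and finite range, the Wulff shape is always a polytope. We prove that with more phases it can be an exact disc, already for nearest-neighbour interactions on $\mathbb Z^2$. More generally, every efficiently computable norm whose unit ball is not a parallelogram is the surface tension between two phases of such a system. The other phases wet the interface in layers, whose thicknesses serve as the registers of a computation. As a consequence, crystallinity is undecidable.

## 1. Introduction

At zero temperature, a periodic lattice with short-range bonds is expected to produce faceted crystals. This picture goes back at least to Herring [11]; see [7] for a recent variational treatment. In image processing the same effect appears as the grid bias of graph-based discretizations of length.

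Chambolle and Kreutz [6] proved that the effect is unavoidable for ferromagnetic Ising systems. For periodic coefficients of finite range, the homogenized surface tension is *crystalline*, meaning that its Wulff shape is a polytope. An analogous obstruction holds for distances in periodic graphs [10]. Isotropy can be approached by letting the period grow [5, 6], and it can be attained on random lattices [1] or on the pinwheel tiling [14].

In this paper we keep periodicity, finite range and ferromagnetism, and allow more than two phases. We consider energies

$$E(u)=\sum_{|i-j|=1}c_{i,j}\big(u(i),u(j)\big),\qquad u:\mathbb Z^2\to\mathcal P,$$

where $\mathcal P$ is finite and the periodic couplings $c_{i,j}$ are metrics on $\mathcal P$. This is a multiphase form of the Ising ferromagnet, and a bond-dependent version of the metric labeling problem [12]. Its continuum limit is an energy on partitions, with a surface tension $\varphi_{p,q}$ for each pair of phases [2, 4].

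Our main result, Theorem 2.4, gives such a system with

$$\varphi_{a,b}(\nu)=|\nu|\qquad\text{for all }\nu$$

for two of its phases $a,b$. The Euclidean norm can be replaced by any efficiently computable norm whose unit ball is not a parallelogram. In particular, the finite linear program that describes the tension in [6] has no multiphase analogue. We know of no earlier planar example, periodic and of finite range, with a non-polygonal Wulff shape.

The proof uses wetting. The phases $a$ and $b$ prefer to be separated by a stack of layers of other phases. As one moves along the interface, the thicknesses of these layers carry out a computation. It chooses the digits of a direction one at a time, computes the digits of the desired tension, and adjusts the slope and the cost of the interface accordingly.

Storing numbers as distances between lines, and shrinking a computation into a bounded region, are ideas from Durand-Lose's signal machines [8]; see also [3]. We also use the simulation of tapes by counters [9] and paired calibrations [13]. The main difficulty here is the lower bound. A competitor may break the rules of the computation anywhere, at a price proportional to the length of the offending edges. We must show that this never pays, however long the computation is.

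Section 2 contains the setting and the results. In Section 3 we construct a computation that is stable under errors. In Section 4 we realize it by polygonal partitions. Section 5 transfers the construction to $\mathbb Z^2$, and Section 6 treats undecidability.

## 2. Setting of the problem and statement of the main result

### 2.1. Notation

We write $w^\perp$ for the rotation of $w\in\mathbb R^2$ by $\pi/2$, and $|w|_1$ for its $\ell^1$-norm. For $\nu\in\mathbb S^1$, let $Q^\nu_S$ be the open square of side $S$, centred at $0$, with two sides orthogonal to $\nu$. Given two phases $a,b$, set $u_\nu(x)=b$ if $\langle x,\nu\rangle\ge0$ and $u_\nu(x)=a$ otherwise.

### 2.2. Discrete energies and homogenized surface tension

Let $\mathcal P$ be a finite set. To every bond $\{i,j\}\subset\mathbb Z^2$, $|i-j|=1$, we attach a function $c_{i,j}:\mathcal P\times\mathcal P\to[0,\infty)$, subject to two hypotheses.

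**(H1)** (Periodicity) There is $T\in\mathbb N$ such that $c_{i+Tz,j+Tz}=c_{i,j}$ for all $z\in\mathbb Z^2$.

**(H2)** (Ferromagnetism) Each $c_{i,j}$ is a metric on $\mathcal P$.

Thus every bond with unequal ends has positive energy. Let $E(u,A)$ be the sum of $c_{i,j}(u(i),u(j))$ over the bonds with an endpoint in $A$.

**Definition 2.1.** The *surface tension* between $a$ and $b$ is the positively one-homogeneous function given on $\mathbb S^1$ by

$$\varphi_{a,b}(\nu)=\lim_{\delta\to0}\limsup_{S\to\infty}\frac1S\inf\big\{E(u,Q^\nu_S):\ u=u_\nu\text{ on }\mathbb Z^2\setminus Q^\nu_{(1-\delta)S}\big\}.$$

Its *Wulff shape* is $\{\zeta:\langle\zeta,\nu\rangle\le\varphi_{a,b}(\nu)\text{ for all }\nu\}$.

This is the cell formula of [6]. Our proof gives the same value with $\liminf$ in place of $\limsup$.

### 2.3. Statement of the main result

There are only countably many systems with rational couplings, so some restriction on the target norm is necessary.

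**Definition 2.2.** A norm $\psi$ on $\mathbb R^2$ is *efficiently computable* if a Turing machine, given $n$ and $x\in2^{-n}\mathbb Z^2\cap[-1,1]^2$, computes $\psi(x)$ to within $2^{-n}$ using $O(n)$ tape cells and $2^{o(n)}$ steps.

By bisection, this includes every norm whose unit ball is semialgebraic over $\mathbb Q$. Examples are the Euclidean norm and the $\ell^p$-norms with rational $p$.

We first state a continuum result. Call $u:Q^\nu_1\to\mathcal P$ *admissible* if it is locally constant off finitely many segments and equals $u_\nu$ outside a compact subset of $Q^\nu_1$. Split its jump set into *edges*, that is, segments with a single phase on each side. An edge is recorded as $(p,q,w)$, where $w$ is the vector from one endpoint to the other, $p$ lies on its right and $q$ on its left. The triple $(q,p,-w)$ records the same edge.

**Proposition 2.3.** *Let $\psi$ be an efficiently computable norm whose unit ball is not a parallelogram. There are a finite set $\mathcal P\ni a,b$, a finite set $\mathcal D$ of rational directions, and a cost $h(p,q,w)$ with the following properties.*

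*The cost is symmetric in $p,q$, even and positively one-homogeneous in $w$, rational for rational $w$, and comparable to $|w|$ for $p\ne q$. For every $\nu\in\mathbb S^1$, the energy $H(u)=\sum_{\text{edges}}h(p,q,w)$ satisfies:*

*(i) $H(u)\ge\psi(\nu)$ for every admissible $u$;*

*(ii) for every $\varepsilon>0$ there is an admissible $u$ with $H(u)\le\psi(\nu)+\varepsilon$, whose edges have directions in $\mathcal D$ except for a total length of at most $\varepsilon$.*

**Theorem 2.4.** *Let $\psi$ be an efficiently computable norm whose unit ball is not a parallelogram. There are a finite set $\mathcal P\ni a,b$ and rational nearest-neighbour couplings on $\mathbb Z^2$, satisfying* (H1) *and* (H2), *such that*

$$\varphi_{a,b}=\psi .$$

*In particular, there is such a system whose Wulff shape is the unit disc.*

**Corollary 2.5.** *No algorithm decides, given rational couplings satisfying* (H1) *and* (H2) *and two phases $a,b$, whether $\varphi_{a,b}$ is crystalline.*

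**Remark 2.6.** The metric has to vary from bond to bond by more than a scalar factor. Suppose $c_{i,j}=\alpha_{i,j}\,d$ for a single metric $d$, as in the Potts model. Applying the coarea formula to $\min\{d(a,u),d(a,b)\}$ shows that $\varphi_{a,b}$ is $d(a,b)$ times the tension of the Ising system $(\alpha_{i,j})$. That tension is crystalline by [6].

**Remark 2.7.** Take the product of $N$ copies of the system for $\psi=\frac12|\cdot|$, adding the energies. The cell problem decouples. Hence the $N$ phases having exactly one coordinate $b$, and all others $a$, have mutual tensions $|\nu|$. This realizes exactly the isotropic tensions of the minimal partition problem.

**Remark 2.8.** The Wulff shape of $\varphi_{a,b}$ describes a crystal of $b$ inside $a$ when the other phases have negligible volume. We make no claim about crystals coated by macroscopic amounts of other phases. The number of phases and the period in our construction are very large. We do not know the least number of phases for which crystallinity fails.

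## 3. A computation that is stable under errors

In this section $F:\mathbb R\to\mathbb R$ is convex and Lipschitz. We assume that its values on $4^{-k}\mathbb Z\cap[0,1]$ can be computed to within $4^{-k}$ in space $O(k)$ and time $2^{o(k)}$. Constants $C$ depend only on $F$ and on this algorithm.

### 3.1. A counter machine

A *counter machine* has finitely many states and finitely many counters with values in $\{0,1,2,\dots\}$, initially zero. Each state performs one of three operations.

- An *increment* adds one to a counter.
- A *test* moves to one state if a given counter is zero. Otherwise it decrements that counter and moves to another state.
- An *exchange* writes an integer determined by the state, reads a digit $d\in\{0,1,2,3\}$, and moves to a state depending on $d$.

If the $k$-th exchange writes $z_k$ and reads $d_k$, we put

$$\theta_k=\sum_{i\le k}d_i4^{-i},\qquad F_k=\sum_{i\le k}z_i4^{-i}.$$

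**Lemma 3.1.** *There is a counter machine such that, for every sequence of digits and every $k$, the $k$-th exchange occurs within $C2^{k/4}$ steps and $|F_k-F(\theta_k)|\le C4^{-k}$.*

*Proof.* Before the $k$-th exchange, a Turing machine computes an integer $m_k=4^kF(\theta_{k-1})+O(1)$. It then writes $z_k=m_k-4m_{k-1}$, where $m_0=0$. Since $F$ is Lipschitz, the $z_k$ are bounded and $F_k=4^{-k}m_k$ has the required accuracy. Up to the $k$-th exchange this takes $O(k)$ cells and $2^{o(k)}$ steps.

Represent the tape by two stacks. Distribute each stack cyclically over $r$ smaller stacks, and code each of these by an integer in a fixed base, as in [9]. For $r$ large, all these integers are $O(2^{k/8})$. A push or a pop is a multiplication or a division by the base. With a spare counter it takes $O(2^{k/8})$ steps. ∎

### 3.2. Programs with real registers

We use $m$ nonnegative real registers, and $|\cdot|$ denotes the $\ell^1$-norm on $\mathbb R^m$. A *mode* $\sigma$ consists of vectors $A_\sigma,B_\sigma\in\mathbb Q_+^m$, written $A_\sigma\to B_\sigma$, and an *output* $(Y_\sigma,Z_\sigma)\in\mathbb Q^2$. An *instruction* is a finite ordered list of modes.

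An *execution* of an instruction assigns durations $t_\sigma\ge0$ to its modes. It consumes $X=\sum t_\sigma A_\sigma$, produces $X'=\sum t_\sigma B_\sigma$, and outputs $\sum t_\sigma(Y_\sigma,Z_\sigma)$. A *run* is any finite sequence of executions. Its *error* is

$$\Delta=|X_1|+\sum_{n=1}^{N-1}|X_{n+1}-X_n'|+|X_N'|.$$

We take one register $R$, a register $U_s$ for each state $s$ of the machine in Lemma 3.1, and a register $N_l$ for each counter. The same letters denote the corresponding basis vectors of $\mathbb R^m$.

Fix a large integer $k_0$ and put $\rho=2^{-k_0}$. Consider a configuration of the machine with state $s$ and counter values $n_l$, reached after exactly $k\ge k_0$ exchanges. Its *code at scale $\lambda$* is

$$\hat X=\lambda\rho^{-1}4^{-k-1}R+\lambda2^{-k}\Big(U_s+\sum_l n_lN_l\Big).$$

By Lemma 3.1,

$$|\hat X|\le C\lambda2^{-3k/4}.\tag{3.1}$$

To each prefix $(d_1,\dots,d_{k_0})$ we associate a *program*. Put $\theta_*=\theta_{k_0}$ and $F_*=F_{k_0}$. Let $X_*$ be the code at scale $2$ of the configuration just after the $k_0$-th exchange. The program has the instructions in the table, where $s\to s'$ ranges over the transitions of the machine.

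| Instruction | Modes |
|---|---|
| increment of counter $i$ | $R\to R$; $\ N_l\to N_l$ for all $l$; $\ U_s\to U_{s'}+N_i$ |
| test of $i$, zero branch | $R\to R$; $\ N_l\to N_l$ for $l\ne i$; $\ U_s\to U_{s'}$ |
| test of $i$, decrement branch | $R\to R$; $\ N_l\to N_l$ for all $l$; $\ U_s+N_i\to U_{s'}$ |
| exchange writing $z$, reading $d$ | $R\to\frac14R$, with output $\rho(d,z)$; $\ N_l\to\frac12N_l$ for all $l$; $\ U_s\to\frac12U_{s'}$ |
| load | $0\to X_*$ |
| idle | $0\to0$ |

All outputs not listed are zero. We include two copies of each instruction of the first four kinds. Modes of different instructions are regarded as distinct.

The numbers of registers and modes do not depend on $k_0$ or on the prefix. For $k_0$ large,

$$|X_*|\le1,\qquad |A_\sigma|+|B_\sigma|\le C,\qquad |Y_\sigma|+|Z_\sigma|\le C\rho .$$

Given further digits and $k>k_0$, the *exact run at scale $\lambda$* loads for duration $\lambda/2$ and then follows the machine through its $k$-th exchange. Each step consumes the code of the current configuration and produces the code of the next. We choose the copies so that consecutive instructions differ. The total output is

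$$(Y,Z)=\lambda(\theta_k-\theta_*,\,F_k-F_*).\tag{3.2}$$

After the load, the duration of an execution is at most the norm of the vector it consumes. By (3.1) and Lemma 3.1, the total duration after the load is therefore at most

$$C\lambda\sum_{j\ge k_0}2^{j/4}2^{-3j/4}\le C\lambda\rho^{1/2}.\tag{3.3}$$

The next lemma applies to arbitrary runs.

**Lemma 3.2** (Stability)**.** *Let $\ell\le F$ be an affine function on $\mathbb R$, with slope $\ell'$. A run with error $\Delta$, total output $(Y,Z)$ and total load duration $L$ satisfies*

$$2L\big(F_*-\ell(\theta_*)\big)+Z-\ell'Y\ \ge\ -C\rho^{1/2}\Delta .$$

*Proof.* A load consumes nothing, so cutting the run before each load splits the error additively. We may also prepend a load of duration zero. Hence we may assume that the run consists of one load followed by executions $1,\dots,N$, none of which is a load. Put $\lambda=2L$ and $X_{N+1}=0$.

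Let $n$ be maximal such that executions $1,\dots,n$ follow the transitions of the machine, for the digits that they read. Let $k$ be $k_0$ plus the number of exchanges among them. Let $s$ be the state of the machine after these $n$ steps, and $\hat X$ the code of its configuration at scale $\lambda$. By Lemma 3.1, $n\le C2^{k/4}$.

**Step 1** (The error controls the stage reached). Along these steps, the register $R$ and the register of the current state are multiplied by factors at most one. Their deviations from the exact run are thus at most $\Delta$. At each step, the deviation of a counter register grows by at most the error of that step plus the deviation of the state register. So $X_{n+1}$ differs from $\hat X$ by at most $\Delta$ in the coordinates $R$ and $U_s$, and by at most $(n+1)\Delta$ in each coordinate $N_l$.

By the maximality of $n$, one of three cases occurs.

- The run ends, idles, or uses an instruction of another state. Then the $U_s$-coordinate of $X_{n+1}$ vanishes, so $\lambda2^{-k}\le\Delta$.
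- It takes the zero branch although $n_i\ge1$. Then the $N_i$-coordinate of $X_{n+1}$ vanishes, so $\lambda2^{-k}\le(n+1)\Delta$.
- It takes the decrement branch although $n_i=0$. Then the $N_i$-coordinate of $X_{n+1}$ is at least its $U_s$-coordinate, so $\lambda2^{-k}-\Delta\le(n+1)\Delta$.

In all cases $\lambda2^{-k}\le C2^{k/4}\Delta$. Since $k\ge k_0$,

$$\lambda4^{-k}\le C\rho^{1/2}\Delta.\tag{3.4}$$

**Step 2** (The output). An error in $R$ is divided by four at every exchange. Hence the output of the first $n$ executions differs from the right side of (3.2) by at most $C\rho\Delta$.

No later execution increases $R$, and its output is at most $C\rho$ times the amount by which it decreases $R$. The total later output is therefore at most $C\rho(\lambda\rho^{-1}4^{-k}+\Delta)$.

Since $|\ell'|\le\operatorname{Lip}F$, the left side of the claimed inequality equals

$$\lambda\big(F_k-\ell(\theta_k)\big)+O(\lambda4^{-k}+\rho\Delta).$$

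Now $F_k-\ell(\theta_k)\ge F_k-F(\theta_k)\ge-C4^{-k}$, and (3.4) concludes the proof. ∎

## 4. Proof of Proposition 2.3

We work with tangent vectors. Put

$$\|w\|=\psi(w^\perp),\qquad W=\{\xi:\langle\xi,w\rangle\le\|w\|\text{ for all }w\},\qquad g_\xi(w)=\|w\|-\langle\xi,w\rangle .$$

The set $W$ is centrally symmetric and is not a parallelogram. For $\xi\in W$ we have $g_\xi\ge0$.

### 4.1. Frames

A *frame* is a positively oriented basis $(f,e)$ of rational vectors. In a given frame, a *slice* is a line $\{xf+ye:y\in\mathbb R\}$, and "up" means in the direction $e$. We set

$$v(\theta)=(2-\theta)f+\theta e .$$

**Lemma 4.1.** *There are $\gamma>0$ and finitely many frames such that:*

*(i) every nonzero vector is a positive multiple of $v(\theta)$ for some frame and some $\theta\in[0,1]$;*

*(ii) in each frame, if $\xi\in W$ and $g_\xi(v(\theta))<3\gamma|v(\theta)|$ for some $\theta\in[0,1]$, then $g_\xi(w)\ge3\gamma|w|$ for all $w=xf+ye$ with $x\le0$.*

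*Proof.* Fix a unit vector $v_0$. The face $\Phi=\{\xi\in W:g_\xi(v_0)=0\}$ is a segment or a point. Let $\xi_0$ be its midpoint. We claim that $\Phi-\xi_0\subset\operatorname{int}W$.

This is clear if $\Phi$ is a point. Otherwise, the length of the chord $W\cap\{\langle\cdot,v_0\rangle=s\}$ is an even concave function of $s$. If the central chord were no longer than $\Phi$, this function would be constant, and $W$ would be the parallelogram $\operatorname{conv}(\Phi\cup-\Phi)$. So the central chord is longer, which proves the claim.

The inclusion persists if we replace $\xi_0$ by a nearby rational vector. For $\xi\in\Phi$ and a unit vector $w$ with $\langle\xi_0,w\rangle\le0$, we then have

$$g_\xi(w)=g_{\xi-\xi_0}(w)-\langle\xi_0,w\rangle>0 .$$

In particular $\langle\xi_0,v_0\rangle>0$. By compactness, $\max\{g_\xi(v),g_\xi(w)\}$ has a positive lower bound over all $\xi\in W$, all such $w$, and all unit vectors $v$ in an arc around $v_0$.

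Take for $e$ a small positive rational multiple of $\xi_0^\perp$. Choose a rational $f$ so that the directions between $f$ and $f+e$ lie in this arc and contain $v_0$ in their interior. This frame satisfies (ii) for some $\gamma>0$. Finitely many such frames cover all directions. ∎

In each frame we apply Section 3 to $F(\theta)=\|v(\theta)\|$. This gives one program for every frame and every prefix of length $k_0$.

We shall choose a small rational $\eta>0$ and then $k_0$ large. **Throughout this section, the constants $C$ are independent of $\eta$ and $k_0$.**

### 4.2. Phases and costs

Besides $a$ and $b$, each program has its own phases. These are two *clock phases* $\kappa^\pm$ and, for each mode $\sigma$, phases $p^\sigma_1,\dots,p^\sigma_{2m}$. Put $p^\sigma_0=a$ and $p^\sigma_{2m+2}=b$. Put $p^\sigma_{2m+1}=\kappa^+$ if $\sigma$ is the load mode, and $p^\sigma_{2m+1}=\kappa^-$ otherwise. In mode $\sigma$, a slice is meant to meet, from bottom to top,

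$$a\ \big|\ \underbrace{p^\sigma_1,\dots,p^\sigma_m}_{\text{input layers}}\ \big|\ \underbrace{p^\sigma_{m+1},\dots,p^\sigma_{2m}}_{\text{output layers}}\ \big|\ \kappa^\pm\ \big|\ b .$$

Let $\beta^\sigma=(-A_\sigma,B_\sigma)\in\mathbb Q^{2m}$ and define

$$w^\sigma_0=v(\theta_*+Y_\sigma),\qquad w^\sigma_i=w^\sigma_{i-1}+\beta^\sigma_ie\quad(1\le i\le2m),\qquad w^\sigma_{2m+1}=w^\sigma_0\pm2e,$$

with the plus sign for the load mode only. These vectors have a common $f$-component $x_\sigma\in[\frac12,2]$.

Suppose that the boundaries of the layers advance by $tw^\sigma_i$. Measured in units of $e$, layer $i$ then grows by $t\beta^\sigma_i$, and the whole stack grows by $\pm2t$.

Since $v(\theta)-2e=(2-\theta)(f-e)$, the boundary between $\kappa^-$ and $b$ has the same direction in all modes. This is why the clock phase need not know the current mode.

Write $(I,l)$ for the $l$-th mode of the instruction $I$, and $|I|$ for the number of its modes. The *listed triples* of the program are the following.

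- *Layer triples:* $(p^\sigma_i,p^\sigma_{i+1},w^\sigma_i)$ for $0\le i\le2m+1$. Those with $i=0$ are called *main*.
- *Switches within an instruction:* $(p^{(I,l)}_i,p^{(I,l+1)}_i,-e)$ for $1\le i\le 2m$ and $l<|I|$.
- *Transfers:* $(p^{(I,|I|)}_{m+i},p^{(I',1)}_i,-e)$ for $1\le i\le m$ and $I\ne I'$.
- *The clock switch:* $(\kappa^+,\kappa^-,-e)$.

In the last three types, the first phase lies on the side of smaller $x$.

Next we attach a vector $\zeta_p$ to each phase. Put $\zeta_a=\zeta_b=0$. For a phase $p$ of a program, define $\zeta_p$ by

$$\langle\zeta_p,xf+ye\rangle=-\eta\big(K\omega(p)\,x+\pi(p)\,y\big).$$

Here $\omega(p^\sigma_i)=2m+2-i$ for $1\le i\le 2m+1$, and, for $1\le i\le m$,

$$\pi(p^{(I,l)}_i)=l,\qquad \pi(p^{(I,l)}_{m+i})=l-|I|,\qquad \pi(\kappa^+)=0,\qquad \pi(\kappa^-)=1 .$$

Let $\mathcal N(p,q,w)=\langle\zeta_q-\zeta_p,w\rangle$. On switches and transfers, $\mathcal N=\eta$. On the layer triples that are not main, $\mathcal N\ge\eta(K/2-C)$. We fix an integer $K\le C$ for which this is at least $\eta$. Then

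$$|\zeta_p|\le C\eta,\qquad \mathcal N\ge\eta\ \text{ on all listed triples that are not main}.\tag{4.1}$$

In an admissible partition, every phase other than $a,b$ has a closed boundary. Hence

$$\sum_{\text{edges}}\mathcal N(p,q,w)=0.\tag{4.2}$$

We now define the cost on listed triples:

$$h=F_*+Z_\sigma+\mathcal N\ \text{ on the main triple of }\sigma,\qquad h=\mathcal N\ \text{ on all the others}.$$

We extend it by $h(p,q,sw)=h(q,p,sw)=|s|\,h(p,q,w)$ for $s\in\mathbb R$. This is consistent: the only pair of phases listed more than once is $(\kappa^-,b)$, and its vectors are positive multiples of $f-e$.

An edge $(p,q,sw)$, with $(p,q,w)$ listed, is called *forward* if $s>0$ and *reversed* if $s<0$. All remaining edges are *forbidden*. They cost $h(p,q,w)=M|w|_1$, where $M$ is an integer such that $M|w|_1\ge\|w\|+2|w|$ for all $w$.

Let $\mathcal D$ be the set of directions of the listed triples. We have

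$$w^\sigma_0=v(\theta_*)+O(\rho),\qquad F_*+Z_\sigma=\|w^\sigma_0\|+O(\rho).\tag{4.3}$$

So, for $\eta$ and $\rho$ small, $h$ is positive and has the general properties stated in Proposition 2.3.

From now on, $\tau$ is the unit vector with $\tau^\perp=\nu$. Thus $\|\tau\|=\psi(\nu)$.

### 4.3. The upper bound

By Lemma 4.1(i), $\tau$ is a positive multiple of $v(\theta)$ in some frame. Take the base-four digits of $\theta$, the program of their prefix, and its exact run at scale $\lambda$ through the $k$-th exchange. By (3.3), the duration $t_c$ after the load is at most $\lambda/4$. Append an idle execution of duration $\lambda/2-t_c$. The total duration is then $\lambda$.

Draw the modes one after another, each as a stack of trapezoids whose boundaries advance by $t_\sigma w^\sigma_i$. The input layers hold what the current execution has still to consume. The output layers hold what it has produced so far. The total thickness starts at $0$, rises to $\lambda$ during the load, and returns to $0$ at the end.

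The clock layer fills the space above the registers, and its thickness is nonnegative. During the load this follows from $|X_*|\le1$. During the computation the total thickness is at least $\lambda/2$, while the registers hold at most $C\lambda\rho^{3/4}$ by (3.1). At the start of the idle execution we discard the last code. This creates forbidden edges of total length at most $C\lambda2^{-3k/4}$.

Some durations and thicknesses are zero. To remove this degeneracy, increase every duration by $\varepsilon'$, and the initial thickness of every layer in every stack by a sufficiently large multiple of $\varepsilon'$. Consecutive stacks then match up to lengths that vanish as $\varepsilon'\to0$. Apart from these mismatches, the discarded code and two short end segments, all edges are forward.

By (3.2), up to errors vanishing with $\varepsilon'$, the main edges have total vector

$$\lambda v(\theta_*)+Y(e-f)=\lambda v(\theta_k).$$

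Likewise, the sum of $h-\mathcal N$ over the forward edges is $\lambda F_*+Z=\lambda F_k$.

Given $\varepsilon>0$, take $k$ large and then $\varepsilon'$ small, and append a short edge between $a$ and $b$. We obtain a block joining $0$ to $(1+\varepsilon)\lambda v(\theta)$. It has diameter at most $C\lambda$ and lies between the slices through its endpoints. Its forbidden edges have total length at most $C\varepsilon\lambda$, and its sum of $h-\mathcal N$ is at most $\lambda\|v(\theta)\|+C\varepsilon\lambda$.

Concatenate many small copies of this block from $-(1-\varepsilon)\tau/2$ to $(1-\varepsilon)\tau/2$, with $a$ below and $b$ above. Complete the interface along the line $\mathbb R\tau$. The resulting partition is admissible, and (4.2) gives $H(u)\le\|\tau\|+C\varepsilon$. This proves (ii).

### 4.4. The lower bound

Let $u$ be admissible, and choose $\xi\in W$ with $\langle\xi,\tau\rangle=\|\tau\|$. The constants below do not depend on $u$ or $\xi$.

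**Step 1** (Reduced costs). Replacing a frame $(f,e)$ by $(-f,-e)$ changes neither $F$ nor $h$, and it preserves Lemma 4.1(ii). We choose the sign of each frame so that

$$g_\xi(-v(\theta))\ge3\gamma|v(\theta)|\qquad\text{for all }\theta\in[0,1].\tag{4.4}$$

This is possible: if (4.4) fails for one sign, Lemma 4.1(ii) gives it for the other. The vectors $\zeta_p$ and the words "forward" and "reversed" now refer to these signs.

Define

$$\hat h(p,q,w)=h(p,q,w)-\mathcal N(p,q,w)-(\mathbf 1_{p=a}-\mathbf 1_{q=a})\langle\xi,w\rangle .$$

The boundary of $\{u=a\}$ in $Q_1^\nu$, oriented with $a$ on its right, has total vector $\tau$. Together with (4.2), this gives

$$H(u)-\|\tau\|=\sum_{\text{edges}}\hat h .\tag{4.5}$$

Call a program *active* if $g_\xi(v(\theta_*))<2\gamma|v(\theta_*)|$. Call an edge *regular* if it is forward and is not a main edge of an inactive program. Call all other edges *defective*, and let $D$ be their total length. For $\eta$ and $\rho$ small,

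$$\hat h(p,q,w)\ge\frac\eta C\,|w|\qquad\text{on every defective edge}.\tag{4.6}$$

Indeed, there are four cases.

- On forbidden edges, $\hat h\ge|w|$.
- On reversed edges that are not main, $\hat h=2h$, and (4.1) applies.
- On reversed main edges, $\hat h\ge(3\gamma-C\eta-C\rho)|w|$, by (4.1), (4.3) and (4.4).
- On forward main edges of inactive programs, $\hat h\ge(2\gamma-C\rho)|w|$, by (4.3).

Regular edges that are not main have $\hat h=0$. It remains to bound the contribution of the regular main edges.

**Step 2** (Good and bad slices). Fix an active program $\Pi$ and use its frame. Consider a slice, with abscissa $x$, that contains no vertex. Let $n_\Pi(x)$ be the number of edges crossing it that are adjacent to a phase of $\Pi$. Among them, let $n^d_\Pi(x)$ be the number of defective edges and $n^m_\Pi(x)$ the number of regular main edges.

Crossing a regular edge of $\Pi$ upwards leads from some $p^\sigma_i$ to $p^\sigma_{i+1}$. So every regular edge is main, or lies at most $2m+1$ crossings above a regular main edge or a defective edge. Therefore

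$$n_\Pi\le(2m+2)(n^m_\Pi+n^d_\Pi).\tag{4.7}$$

Call the slice *good* if $n^d_\Pi=0$ and $n^m_\Pi\le1$, and *bad* otherwise. A good slice either misses the phases of $\Pi$, or meets them in exactly one stack $p^\sigma_1,\dots,p^\sigma_{2m+1}$, for a single mode $\sigma$. Put

$$\Gamma_\Pi=\int_{\text{bad}}n_\Pi\,dx+\big(\text{length of the defective edges adjacent to a phase of }\Pi\big).$$

We claim that

$$\sum_{\Pi\text{ active}}\Gamma_\Pi\le CD.\tag{4.8}$$

On bad slices, (4.7) gives $n_\Pi\le C\big(n^d_\Pi+n^m_\Pi\mathbf 1_{n^m_\Pi\ge2}\big)$. An edge is adjacent to phases of at most two programs. Hence the defective edges contribute at most $CD$ in total.

For the other term, fix a frame that has an active program. Let $n^+(x)$ and $n^-(x)$ count the crossings of the slice with the boundary of $\{u=a\}$ in $Q^\nu_1$ having $a$ below and above, respectively. This boundary is a chain from $-\tau/2$ to $\tau/2$, so $n^+\le n^-+1$. Summing over the active programs of the frame,

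$$\sum_\Pi n^m_\Pi\mathbf 1_{n^m_\Pi\ge2}\le n^+\mathbf 1_{n^+\ge2}\le2n^- .$$

An edge counted by $n^-$, oriented with $a$ on its right, has negative $f$-component. By Lemma 4.1(ii), it satisfies $g_\xi(w)\ge3\gamma|w|$. On the other hand, a regular edge adjacent to $a$ is a forward main edge of some active program, and satisfies $g_\xi(w)<3\gamma|w|$ by (4.3). So the edges counted by $n^-$ are defective, and $\int n^-dx\le CD$. The number of frames does not depend on $k_0$, which proves (4.8).

**Step 3** (Extraction of a run). Fix an active program $\Pi$. For an instruction $I$ and $1\le i\le2m$, let $\mu_{I,i}(x)$ be the total length, in units of $e$, that the phases $p^{(I,l)}_i$, $1\le l\le|I|$, occupy in the slice. We call the coordinates with $i\le m$ the *inputs* of $I$, and the others its *outputs*. Let $V(x)$ be the length occupied by all phases of $\Pi$. These functions are piecewise affine and compactly supported.

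The abscissae of the vertices divide the axis into intervals. Let $J_1<\dots<J_N$ be those whose slices are good and meet the phases of $\Pi$. Let $\sigma_n$ be the mode on $J_n$, let $I_n$ be its instruction, and put $t_n=|J_n|/x_{\sigma_n}$. On $J_n$, only the coordinates of $I_n$ are nonzero. Across $J_n$ they change by $t_n(-A_{\sigma_n},B_{\sigma_n})$, and $V$ changes by $\pm2t_n$.

Consider the gaps between these intervals, including their endpoints, together with the two unbounded gaps. Regular edges that are not parallel to $e$ have bounded slope. Hence the changes of $\mu$ and $V$ caused by bad slices and by defective edges total at most $C\Gamma_\Pi$.

The only other changes come from regular edges parallel to $e$. Switches change neither $\mu$ nor $V$. A transfer leaves $V$ unchanged and moves content from the $i$-th output of some $I$ to the $i$-th input of some $I'\ne I$. Thus, across each gap, $\mu$ changes by transfers plus a vector $\delta$, and the sum of $|\delta|$ over all gaps is at most $C\Gamma_\Pi$.

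Transfers only enter inputs and only leave outputs. They also preserve $\sum_I(\mu_{I,i}+\mu_{I,m+i})$ for each $i\le m$. We use these two facts in three cases.

- *The gap has the same instruction $I$ on both sides.* The coordinates of every $I'\ne I$ vanish at both ends. So the transfers involving $I'$ are bounded by the corresponding coordinates of $\delta$. Every transfer involves some $I'\ne I$. Hence $\mu$ changes by at most $3|\delta|$.
- *The gap leads from $I$ to $I'\ne I$.* The inputs of $I$ vanish at its end, so they total at most $|\delta|$ at its beginning. The outputs of $I'$ vanish at its beginning, so they total at most $|\delta|$ at its end. By the preserved sums, the inputs of $I'$ at the end differ from the outputs of $I$ at the beginning by at most $3|\delta|$.
- *The gap is unbounded.* By the preserved sums, $|\mu|\le|\delta|$ at its finite end.

Merge consecutive intervals with the same instruction into one execution, adding the durations of equal modes. By the three cases, the vector it consumes agrees with its inputs at its start, and the vector it produces agrees with its outputs at its end, up to the errors of the adjacent and intermediate gaps. We obtain a run of $\Pi$ with error

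$$\Delta\le C\Gamma_\Pi.\tag{4.9}$$

Let $t=\sum t_n$ be its total duration and $L$ its load duration. The total change of $V$ is zero, so $2L-2(t-L)=O(\Gamma_\Pi)$. That is,

$$|t-2L|\le C\Gamma_\Pi.\tag{4.10}$$

**Step 4** (Conclusion). Suppose $t>0$. Let $(Y,Z)$ be the output of this run, and put $\bar\theta=\theta_*+Y/t$. Then $|\bar\theta-\theta_*|\le C\rho$. The main edges of $\Pi$ in good slices contribute to (4.5) the amount

$$\sum_nt_n\big(F_*+Z_{\sigma_n}-\langle\xi,v(\theta_*+Y_{\sigma_n})\rangle\big)=tF_*+Z-t\langle\xi,v(\bar\theta)\rangle .$$

Let $\ell\le F$ be an affine function touching $F$ at $\bar\theta$. Then $\langle\xi,v(\bar\theta)\rangle\le\ell(\bar\theta)$ and $|F_*-\ell(\theta_*)|\le C\rho$. By (4.10), Lemma 3.2 and (4.9), the contribution is at least

$$t\big(F_*-\ell(\theta_*)\big)+Z-\ell'Y\ \ge\ 2L\big(F_*-\ell(\theta_*)\big)+Z-\ell'Y-C\rho\Gamma_\Pi\ \ge\ -C\rho^{1/2}\Gamma_\Pi .$$

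The final bound is trivial if $t=0$.

By (4.3), every forward main edge has $\hat h\ge-C\rho|w|$. So the regular main edges of $\Pi$ in bad slices contribute at least $-C\rho\Gamma_\Pi$.

Summing over the active programs and using (4.5), (4.6) and (4.8), we get

$$H(u)-\|\tau\|\ \ge\ \Big(\frac\eta C-C\rho^{1/2}\Big)D .$$

With $\eta$ fixed, we choose $k_0$ so large that the bracket is positive. This proves (i) and completes the proof of Proposition 2.3. ∎

## 5. Proof of Theorem 2.4

Let $\mathcal P,\mathcal D,h$ be given by Proposition 2.3. Constants may now depend on these data.

**Step 1** (Metrics). For $w\ne0$, let $\bar h(\cdot,\cdot,w)$ be the shortest-path metric on $\mathcal P$ generated by $h(\cdot,\cdot,w)$. It is rational for rational $w$, and $\bar h\le h$.

Proposition 2.3(i) remains true with $\bar h$ in place of $h$. Indeed, along each edge and away from its endpoints, insert thin parallel strips of the phases on a shortest path. The $h$-energy of the new partition tends to the $\bar h$-energy of the old one as the widths and the omitted end pieces shrink.

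**Step 2** (The couplings). For each direction in $\mathcal D$, take a rational line with that direction and all its $\mathbb Z^2$-translates. Choose the offsets so that no three lines meet. The resulting arrangement is a periodic plane graph with vertices of degree four and bounded convex cells. We call its edges *sides*.

For $T$ large, a homeomorphism of the plane commuting with integer translations carries this graph into the square grid with vertex set $T^{-1}(\mathbb Z^2+(\frac12,\frac12))$. To obtain it, work on the torus. Straighten the two lines in a small box around each crossing into a horizontal and a vertical segment. Then approximate the disjoint arcs between the boxes by disjoint grid paths.

Dilate everything by $T$. Each cell now corresponds to a connected finite set of sites of $\mathbb Z^2$, its *cluster*, which lies within bounded distance of the cell. A bond either joins two sites of one cluster or crosses the image of exactly one side.

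If $n$ bonds cross the image of a side with vector $w$, give each of them the coupling $\frac1n\bar h(\cdot,\cdot,w)$. Give each bond inside a cluster the coupling $M'\mathbf 1_{p\ne q}$. Here $M'$ is an integer exceeding the largest possible total energy of the bonds leaving any one cluster.

These couplings are rational and satisfy (H1) and (H2). If a configuration is constant on clusters, the energy of the bonds crossing a side equals the $\bar h$-cost of that side.

**Step 3** (Proof of "$\ge$"). Let $u$ be a competitor in Definition 2.1, with $S$ large. If $u$ is not constant on a cluster contained in $Q^\nu_S$, making it constant there lowers the energy, by the choice of $M'$. Do this for all such clusters.

Give each cell meeting $Q^\nu_{(1-\delta/2)S}$ the value of its cluster, and use $u_\nu$ elsewhere. After rescaling, this is an admissible partition. The edges that do not separate two of these cells lie outside $Q^\nu_{(1-\delta/2)S}$ and within bounded distance of the line $\langle x,\nu\rangle=0$. Their total length is at most $C(\delta S+1)$. By Step 1,

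$$E(u,Q^\nu_S)\ge S\psi(\nu)-C(\delta S+1).$$

**Step 4** (Proof of "$\le$"). Take the partition of Proposition 2.3(ii), dilate it to $Q^\nu_{(1-2\delta)S}$, and extend it by $u_\nu$. Move each edge with direction in $\mathcal D$ onto the nearest parallel line of the arrangement, except for pieces of bounded length at its ends. For $S$ large, the strips swept out are disjoint and meet no other edge.

Give each cell the value of the resulting partition at one of its interior points. Transfer these values to the clusters, and use $u_\nu$ outside $Q^\nu_{(1-\delta)S}$.

Along the moved edges, the lattice energy is at most the $h$-energy. Every other bond with positive energy lies within bounded distance of the rest of the jump set. In $Q_S^\nu$, that set has length at most $C(\varepsilon+\delta)S+O(1)$. Hence

$$E(u,Q^\nu_S)\le S\big(\psi(\nu)+C(\varepsilon+\delta)\big)+O(1),$$

where the last term is independent of $S$. Letting $S\to\infty$, $\varepsilon\to0$ and $\delta\to0$, and using Step 3, we obtain $\varphi_{a,b}=\psi$. ∎

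## 6. Undecidability of crystallinity

*Proof of Corollary 2.5.* Let $\psi_0(x)=|x|_1+|x|_\infty$, whose unit ball is an octagon, and fix a large integer $n_0$. For a Turing machine $\mathsf M$, put

$$\psi_{\mathsf M}(x)=\psi_0(x)+2^{-n_0-n}|x|$$

if $\mathsf M$ halts on the empty input after exactly $n$ steps. Put $\psi_{\mathsf M}=\psi_0$ if it never halts.

To compute $\psi_{\mathsf M}$ to within $2^{-k}$, it suffices to simulate $O(k)$ steps of $\mathsf M$. So $\psi_{\mathsf M}$ is efficiently computable. The algorithm and its time and space bounds are obtained effectively from $\mathsf M$.

For $n_0$ large, the frames given by Lemma 4.1 for $\psi_0$ work for every $\psi_{\mathsf M}$, with $\gamma$ halved. All further choices in Sections 3–5 are made from explicit bounds or by a finite search. Thus we can compute from $\mathsf M$ a system with $\varphi_{a,b}=\psi_{\mathsf M}$.

Its Wulff shape is an octagon if $\mathsf M$ never halts, and the Minkowski sum of an octagon and a disc otherwise. An algorithm deciding crystallinity would therefore solve the halting problem. ∎
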